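\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sb}{\mathcal{S}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\Mb}{\mathcal{M}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\sep}{(\operatorname{sep})}
\newcommand{\den}{(\operatorname{den})}
\newcommand{\deni}{(\operatorname{den}_\infty)}
\newcommand{\st}{\sigma_{\rm st}}
\newcommand{\Ef}{E_{\rm fl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Stieltjes moment problem with arbitrary exponents]{The Stieltjes moment problem with arbitrary exponents in Gelfand-Shilov spaces}
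\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sets $E$ of non-negative real exponents for which the moments $\int_0^\infty t^\lambda\varphi(t)\dd t$, $\lambda\in E$, can be freely prescribed in a given Gelfand-Shilov space of Beurling or Roumieu type. The answer consists of explicit inequalities between $E$ and the weight sequence; no separation or density hypothesis is imposed on $E$. As an application, we describe the sets of orders for which Borel's theorem holds in a Denjoy-Carleman class on the line, quasianalytic or not.
\end{abstract}

\maketitle

\section{Introduction}
Boas \cite{Boas} and P\'olya \cite{Polya} discovered that the moments of a signed measure on the half-line obey no restriction at all. Dur\'an \cite{Duran} later found that the measure can always be given a density in $\Sb(0,\infty)$, the space of Schwartz functions vanishing on $(-\infty,0]$. Nothing here is special to integer powers. Call $E\subset[0,\infty)$ an \emph{exponent set} if it has finitely many points in each bounded interval. Then the system
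\begin{equation}\label{problem}
\int_0^\infty t^\lambda\varphi(t)\dd t=a_\lambda,\qquad \lambda\in E,
\end{equation}
is solvable in $\Sb(0,\infty)$ for arbitrary data; see \cite{E-V} and \cite{D-N}, the latter also for Dur\'an's work on complex exponents. The condition on $E$ costs nothing, since the integral depends continuously on $\lambda$.

The exponents start to matter once the decay of $\varphi$ is prescribed, that is, in Gelfand-Shilov spaces. \emph{Uniqueness} for \eqref{problem} is then a weighted M\"untz problem. For separated $E$ it was settled by Fuchs \cite{Fuchs} in the case of exponential decay, and by Malliavin \cite{Malliavin} for general weights. \emph{Existence} has been studied for $E=\N$ \cite{L-S,D-J-S,D}, in close connection with the Borel-Ritt problem \cite{J-S-S}; recent work also treats supports in closed subsets of $\R^d$ \cite{D2}. We know of no existence criterion for general exponents. The purpose of this article is to give one.

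Throughout, $(M_p)_{p\in\N}$ is a weight sequence satisfying $(\operatorname{lc})$ and $(\operatorname{dc})$; these terms are explained in Section \ref{sect-prel}. We put $m_p=M_p/M_{p-1}$ and, for real $x\geq0$,
$$
m(x)=m_{\lfloor x\rfloor+1},\qquad M_x=M_{\lfloor x\rfloor}\,m(x)^{x-\lfloor x\rfloor}.
$$
The Fr\'echet space $\Sb_{(M_p)}(0,\infty)$ consists of those $\varphi\in\Sb(0,\infty)$ for which
$$
\|\varphi\|_{n,h}=\sup_{p\in\N}\sup_{t>0}\frac{h^pt^p|\varphi^{(n)}(t)|}{M_p}
$$
is finite for all $n\in\N$ and all $h>0$. Asking this for all $n$ and some $h$ independent of $n$ gives the $(LF)$-space $\Sb_{\{M_p\}}(0,\infty)$. In the same way, the norms $\sup_{\lambda\in E}h^\lambda|a_\lambda|/M_\lambda$ define sequence spaces $\Lambda_{(M_p)}(E)$ and $\Lambda_{\{M_p\}}(E)$. With $\ast=(M_p)$ (the Beurling case) or $\ast=\{M_p\}$ (the Roumieu case), we study the continuous mapping
$$
\Mb_E:\Sb_\ast(0,\infty)\to\Lambda_\ast(E):\varphi\mapsto\Big(\int_0^\infty t^\lambda\varphi(t)\dd t\Big)_{\lambda\in E}.
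$$
Our starting point is the following theorem of Debrouwere.

\begin{theorem}[{\cite{D}}]\label{old}
In both the Beurling and the Roumieu case, $\Mb_\N$ is surjective exactly when $(M_p)_{p\in\N}$ satisfies the case $r=2$ of
\begin{itemize}
\item[$(\gamma_r)$] $\sum_{q\geq p}m_q^{-1/r}=O(p\,m_p^{-1/r})$.
\end{itemize}
It then has a continuous linear right inverse in the Beurling case. In the Roumieu case it has one exactly when Petzsche's condition $(\beta_2)$ \cite{Petzsche} holds as well.
\end{theorem}

To state our result, let $1\leq a\leq b$, $c>0$, and set
\begin{gather*}
L(a,b)=\sum_{\lambda\in E\cap(a,b]}\frac2\lambda,\qquad
W_c(a,b)=\sum_{\lambda\in E\cap(a,b]}\frac2\lambda\cdot\frac{\lambda^{[c]}}{\lambda},\\
\text{where}\quad\lambda^{[c]}=\min\{x\in[1,\lambda]\,|\,L(x,\lambda)\leq c\}.
\end{gather*}
The sum $L$ is the one that governs uniqueness in \cite{Fuchs,Malliavin}. We introduce three conditions.
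\begin{itemize}
\item[$\sep$] There is $C>0$ such that, for all $\lambda\in E$ and $0<r\leq\lambda/2$,
$$
\sum_{\kappa\in E\setminus\{\lambda\}}\log^+\frac{r}{|\kappa-\lambda|}\leq C\Big(\lambda+r\log\frac{m(\lambda+r)}{m(\lambda-r)}\Big).
$$
\item[$\den$] There are $c,\varepsilon,C>0$ such that, for all powers of two $1\leq a<b$,
$$
L(a,b)+\varepsilon W_c(a,b)\leq\log\frac{m(2b)}{m(a/2)}+C.
$$
\item[$\deni$] $\log m(2b)-L(1,b)\to\infty$ as $b\to\infty$ through the powers of two.
\end{itemize}
The first condition limits clustering, and it is automatic if the distances between exponents are bounded below. The second says that $\log m$ grows faster than $L$, and $W_c$ is the exact margin required.

\begin{theorem}\label{main}
Let $E$ be an exponent set.
\begin{itemize}
\item[$(a)$] $\Mb_E:\Sb_{\{M_p\}}(0,\infty)\to\Lambda_{\{M_p\}}(E)$ is surjective if and only if $\sep$ and $\den$ hold.
\item[$(b)$] $\Mb_E:\Sb_{(M_p)}(0,\infty)\to\Lambda_{(M_p)}(E)$ is surjective if and only if $\sep$, $\den$ and $\deni$ hold.
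\end{itemize}
\end{theorem}

In contrast with Theorem \ref{old}, the two cases really differ. If $E$ is the set of primes and $m_p=\log^\alpha(p+2)$, then $\Mb_E$ is surjective for $\alpha\geq2$ in the Roumieu case, but only for $\alpha>2$ in the Beurling case.

For most weights in use the criterion becomes a strict density inequality. We say that $(M_p)_{p\in\N}$ has \emph{positive index} if there are $\delta,C>0$ with $\log(m(b)/m(a))\geq\delta\log(b/a)-C$ for $1\leq a<b$. This follows from any of the conditions $(\gamma_r)$ \cite{Index}. Define
$$
D_M(E)=\inf\Big\{d>0\,\Big|\,\sup_{a<b}\Big(L(a,b)-d\log\frac{m(2b)}{m(a/2)}\Big)<\infty\Big\},
$$
where $a,b\geq1$ run through the powers of two.

\begin{theorem}\label{main-index}
Let $E$ be an exponent set and suppose that $(M_p)_{p\in\N}$ has positive index.
\begin{itemize}
\item[$(a)$] The following are equivalent:
\begin{itemize}
\item[$(i)$] $\sep$ holds and $D_M(E)<1$.
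\item[$(ii)$] $\Mb_E$ is surjective in the Roumieu case.
\item[$(iii)$] $\Mb_E$ is surjective in the Beurling case.
\item[$(iv)$] $\Mb_E$ has a continuous linear right inverse in the Beurling case.
\end{itemize}
\item[$(b)$] $\Mb_E$ has a continuous linear right inverse in the Roumieu case if and only if $(i)$ holds and there are numbers $r_\lambda>0$ such that
\begin{equation}\label{beta}
\forall h>0\ \exists k>0:\ \sup_{\lambda\in E}\sup_{p\in\N}\frac{h^\lambda M_\lambda\, r_\lambda^{p-\lambda}}{k^pM_p}<\infty.
\end{equation}
\end{itemize}
\end{theorem}

For $E=\N$ we recover Theorem \ref{old}, with \eqref{beta} in the role of $(\beta_2)$. We do not treat complex exponents, nor right inverses for weights without positive index.

Theorem \ref{main} also solves a lacunary Borel problem. Petzsche \cite{Petzsche} showed that \emph{all} derivatives at a point can be prescribed in a Denjoy-Carleman class exactly when $(\gamma_1)$ holds. For non-analytic quasianalytic classes the failure of Borel's theorem goes back to Carleman; see \cite{Thilliez,R-S}. Theorem \ref{borel} tells precisely \emph{which} sets of derivatives can be prescribed. For instance, let $m_p=p\log(p+2)$, which defines a quasianalytic class, and fix any $q\geq2$. Then all derivatives of order $n\not\equiv0,1\pmod{2q}$ can be prescribed freely.

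The proof of Theorem \ref{old} substitutes $t\mapsto t^2$ and appeals to Petzsche's theorem, and so depends on the arithmetic of $\N$. We work instead with the Mellin transform, as Fuchs and Malliavin did. It turns \eqref{problem} into an interpolation problem for holomorphic functions bounded by $M_{\operatorname{Re}z}$. Our main device is to attach to each exponent a vertical strip or half-plane, and to sweep the unit mass at that exponent onto the boundary lines. The swept mass must be paid for by the convexity of $\log M_x$, and $\sep$ and $\den$ say when this is possible. Several ingredients are borrowed. Interpolation by means of subharmonic weights with logarithmic poles and $L^2$-estimates is well established; see \cite{B-O}. Conditions of Jensen type like $\sep$ are familiar from \cite{B-L}. The necessity of the term $W_c$ rests on a thinness argument in the spirit of Beurling's minimum principle \cite{Beurling}.

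Section \ref{sect-prel} contains notation and facts about Green functions, and Section \ref{sect-count} two counting lemmas. We show in Section \ref{sect-nec} that our conditions are necessary. The sweeping is carried out in Section \ref{sect-sweep} and is used in Section \ref{sect-main} to prove Theorems \ref{main} and \ref{main-index}. Section \ref{sect-app} is devoted to examples and to the Borel problem.

\section{Preliminaries}\label{sect-prel}
\subsection{Notation}
We write $\N=\{0,1,\ldots\}$, $z=x+iy$, $x^+=\max\{x,0\}$ and $\mu_z(\varphi)=\int_0^\infty t^z\varphi(t)\dd t$. A function of $x$ is also regarded as a function of $z$. The first derivative of a convex function means its right derivative; the second derivative is a measure. The letter $C$ denotes a constant that may change from line to line. Unless stated otherwise, $C$ and the $O$-constants depend only on $(M_p)_{p\in\N}$, on $E$, and on constants fixed earlier.

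\subsection{Weight sequences and exponent sets}
By a \emph{weight sequence} we understand a positive sequence with $M_0=1$ and $m_p\to\infty$. Condition $(\operatorname{lc})$ means that $m_p$ is non-decreasing. Condition $(\operatorname{dc})$ means that $m_p\leq H^p$, $p\geq1$, for some $H\geq1$. Replacing $M_p$ by $h^pM_p$ affects neither our spaces nor our conditions, so we assume that $m_1\geq1$. Set
$$
V(x)=\log M_x,\qquad \sigma=V''\ \text{ on }(0,\infty).
$$
Then $V$ is convex and non-decreasing, $V'=\log m=O(1+x)$, and $\sigma((a,b])=\log(m(b)/m(a))$. Splitting the integral at $t=1$ and using $M_{p+3}\leq H^{3p+6}M_p$, we get
\begin{equation}\label{moment-bound}
\int_0^\infty t^x|\varphi(t)|\dd t\leq C_h\|\varphi\|_{0,h}(H^3/h)^xM_x,\qquad x\geq0.
\end{equation}

The number $\lambda^{[c]}$ is non-decreasing in $\lambda$. Moreover, $L(x,\lambda)>c$ if $1\leq x<\lambda^{[c]}$, and $L(x,\lambda)\leq c$ if $\lambda^{[c]}\leq x\leq\lambda$. Hence
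\begin{equation}\label{lag}
\sum_{\lambda\in E,\ \lambda^{[c]}\leq x<\lambda}\frac2\lambda\leq c,\qquad x>0.
\end{equation}
Note also that $W_c\leq L$.

\subsection{Green functions}
Let $I=(a,b)$ with $-\infty<a<b\leq\infty$. We denote by $g_I(z,\zeta)$ the Green function of $I+i\R$, extended by zero outside this domain. Write $\zeta=t+is$. If $b=\infty$, then
$$
g_I(z,\zeta)=\frac12\log\Big(1+\frac{4(x-a)(t-a)}{|z-\zeta|^2}\Big).
$$
If $\ell=b-a<\infty$, then
\begin{equation}\label{strip}
g_I(z,\zeta)=\frac12\log\Bigg(1+\frac{\sin\frac{\pi(x-a)}{\ell}\,\sin\frac{\pi(t-a)}{\ell}}{\sin^2\frac{\pi(x-t)}{2\ell}+\sinh^2\frac{\pi(y-s)}{2\ell}}\Bigg).
\end{equation}
For $t\in I$ we define a convex function on $\R$ by
$$
k_{I,t}(x)=\begin{cases}\dfrac{2(x-a)^+}{t-a},&b=\infty,\\[3mm]
\dfrac{5(b-t)}{\ell(t-a)}(x-a)^++\dfrac{5(t-a)}{\ell(b-t)}(x-b)^+,&b<\infty.\end{cases}
$$

\begin{lemma}\label{green}
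Let $x,t\in I$ and let $d(\cdot)$ denote the distance to $\partial I$.
\begin{itemize}
\item[$(a)$] $g_I(z,\zeta)\leq2(x-a)(t-a)/|z-\zeta|^2$ and $\int_\R g_I(z,t+is)\dd s\leq2\pi(x-a)$.
\item[$(b)$] $g_I(x,t)\leq\log\big(1+2\min\{d(x),d(t)\}/|x-t|\big)$.
\item[$(c)$] If $b<\infty$ and $x<t$, then $g_I(x,t)\geq\dfrac{2(x-a)(b-t)}{\ell(t-a)}$.
\item[$(d)$] $k_{I,t}-g_I(\cdot,t)$ is subharmonic on $\C$.
\end{itemize}
\end{lemma}
\begin{proof}
For $(a)$ and $(b)$, compare with the half-planes $\{x>a\}$ and $\{x<b\}$. For $(c)$, put $\beta=\pi(x-a)/(2\ell)$ and $\theta=\pi(t-a)/(2\ell)$. Then
$$
g_I(x,t)=\log\frac{\sin(\theta+\beta)}{\sin(\theta-\beta)}\geq2\tan\beta\cot\theta\geq2\beta\cot\theta,
$$
and $\theta\cot\theta\geq1-2\theta/\pi$ by concavity.

We turn to $(d)$. The Laplacian of $-g_I(\cdot,t)$ is $2\pi\delta_t$ minus the measure on the boundary lines whose density is the inner normal derivative of $g_I(\cdot,t)$. On the line $x=a$ this derivative is largest at $y=0$. There it equals $2/(t-a)$ if $b=\infty$, and otherwise
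$$
\frac\pi\ell\cot\theta\leq\frac{\pi^2}{2}\frac{b-t}{\ell(t-a)}\leq\frac{5(b-t)}{\ell(t-a)}.
$$
The line $x=b$ is symmetric. So the jumps of $k_{I,t}'$ make up for the negative part.
\end{proof}

\subsection{An extension theorem}
We need the following one-dimensional case of the Ohsawa-Takegoshi theorem, in its form with the weight $(1+|z|^2)^{-2}$.

\begin{theorem}[{\cite{O-T}}]\label{OT}
There is an absolute constant $C$ with the following property. If $u$ is subharmonic on $\C$ and $u(z_0)>-\infty$, then there is an entire function $F$ with $F(z_0)=1$ and
$$
\int_\C\frac{|F(z)|^2e^{-2u(z)}}{(1+|z-z_0|^2)^2}\dd x\dd y\leq Ce^{-2u(z_0)}.
$$
\end{theorem}

\section{Two counting lemmas}\label{sect-count}
The first lemma shows that the constant in front of the last term of $\sep$ can, in effect, be made as small as we wish. For $Q=[u,v]$ we write $|Q|=v-u$ and $Q^*=[u-|Q|/4,v+|Q|/4]$.

\begin{lemma}\label{count}
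Assume $\sep$. For every $\eta>0$ there is $C_\eta>0$ such that
$$
\#(E\cap Q)\leq\eta|Q|\sigma(Q^*)+C_\eta u
$$
for all $Q=[u,v]$ with $1/2\leq u<v\leq2u$.
\end{lemma}
\begin{proof}
Let $C$ be the constant in $\sep$. Divide $Q$ into $N\geq8$ intervals $Q_i$ of length $\delta=|Q|/N$. Let $Q_i'\subset Q^*$ be the left-open interval concentric with $Q_i$ of length $5\delta$. If $\lambda\in E\cap Q_i$, then $\sep$ with $r=2\delta$ gives
$$
(\#(E\cap Q_i)-1)\log2\leq C(2u+2\delta\sigma(Q_i')).
$$
No point lies in more than five of the $Q_i'$. Hence
$$
\#(E\cap Q)\leq N(2+4C)u+20C|Q|\sigma(Q^*)/N,
$$
and we take $N\geq20C/\eta$.
\end{proof}

For $j\geq-1$ let $B_j=(2^j,2^{j+1}]$ and $\sigma_j=\sigma(B_j)$. For $j\geq0$ let $B_j^*=(2^{j-1},2^{j+2}]$, $\sigma_j^*=\sigma(B_j^*)$ and $L_j=L(2^j,2^{j+1})$. Under $\sep$, Lemma \ref{count} gives, for every $\eta>0$ and with a new $C_\eta$,
\begin{equation}\label{block}
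L_j\leq\eta\sigma_j^*+C_\eta,\qquad j\geq0.
\end{equation}
Since $\sigma_j^*=O(2^j)$, it follows that
\begin{equation}\label{summable}
\sum_{\lambda\in E}e^{-\lambda}<\infty.
\end{equation}

Given a threshold $T>0$, we call $j\geq-1$ \emph{steep} if $\sigma_j>T$. We call $j\geq0$ \emph{flat} if none of $j-1,j,j+1$ is steep. We write $\st(k,l)$ for the sum of the $\sigma_j$ over the steep $j\in[k,l]$.

\begin{lemma}\label{glue}
Let $C_1>0$ and $T=16C_1$. Let $(y_j)_{j\geq0}$ be non-negative numbers such that
\begin{itemize}
\item[$(1)$] $\sum_{j=k}^ly_j\leq\sum_{j=k-1}^{l+1}\sigma_j+C_1$ whenever all of $k,\ldots,l$ are flat;
\item[$(2)$] $y_j\leq\sigma_j^*/36+C_1$ whenever $j$ is not flat.
\end{itemize}
Then, for all $0\leq k\leq l$,
$$
\sum_{j=k}^ly_j\leq\sum_{j=k-1}^{l+1}\sigma_j-\frac12\st(k-1,l+1)+C_1.
$$
\end{lemma}
\begin{proof}
Let $N$ be the number of steep indices in $[k-1,l+1]$ and put $S=\st(k-1,l+1)\geq NT$. Consider the maximal runs of flat indices in $[k,l]$. There is a steep index between any two of them, so there are at most $N+1$ runs. Extended by one index on each side, the runs contain no steep index and therefore remain disjoint. By $(1)$, the flat indices contribute at most $\sum_{j=k-1}^{l+1}\sigma_j-S+(N+1)C_1$.

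If $j$ is not flat, then $\sigma_j^*\leq3\sigma_i$ for a steep $i$ with $|i-j|\leq1$, and each $i$ serves at most three $j$. By $(2)$, the non-flat indices contribute at most $S/4+3NC_1$. Finally, $4NC_1\leq S/4$.
\end{proof}

\section{Interpolation in a half-plane}\label{sect-nec}
For $n\in\Z$ let $\Hb_n$ be the Banach space of holomorphic functions $F$ on $\{x>1/2\}$ with $\|F\|_n=\sup|F(z)|e^{-V(x)-nx}<\infty$. Put $\Hb_{\{M_p\}}=\bigcup_n\Hb_n$ and $\Hb_{(M_p)}=\bigcap_n\Hb_n$; the latter is a Fr\'echet space. Let $E_1=E\cap(1,\infty)$. We say that $E$ is \emph{interpolating for $\Hb_\ast$} if every element of $\Lambda_\ast(E_1)$ is the restriction to $E_1$ of some $F\in\Hb_\ast$.

\begin{proposition}\label{necessity}
If $E$ is interpolating for $\Hb_\ast$, then $\sep$ and $\den$ hold. In the Beurling case $\deni$ holds as well.
\end{proposition}
\begin{proof}
We may assume that $E_1\neq\emptyset$. There are four steps.

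STEP I: \emph{Peak functions, and $\sep$.} We claim that there are $C_0>0$ and functions $F_\lambda\in\Hb_\ast$, $\lambda\in E_1$, such that
\begin{equation}\label{peak}
\log|F_\lambda(z)|\leq V(x),\quad\log|F_\lambda(\lambda)|\geq V(\lambda)-C_0\lambda,\quad F_\lambda=0\text{ on }E_1\setminus\{\lambda\}.
\end{equation}
In the Beurling case this follows from the open mapping theorem, because the restrictions of the $F\in\Hb_{(M_p)}$ with $\|F\|_0\leq1$ form a neighbourhood of zero in $\Lambda_{(M_p)}(E_1)$. In the Roumieu case, consider the Banach space of sequences with $\sup_{\lambda\in E_1}|a_\lambda|/M_\lambda<\infty$. For $n\geq1$, those of its elements that are restrictions of an $F$ with $\|F\|_n\leq n$ form an absolutely convex set, which is closed by Montel's theorem. By Baire's theorem one of these sets contains a ball around zero. Interpolating multiples of the unit vectors and multiplying by $e^{-nz}/n$, we obtain \eqref{peak}.

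Let $\lambda\in E$, $\lambda\geq2$, and $r\leq\lambda/2$. By Jensen's formula, the sum in $\sep$ is at most
$$
\frac1{2\pi}\int_0^{2\pi}V(\lambda+r\cos\theta)\dd\theta-V(\lambda)+C_0\lambda\leq r\sigma((\lambda-r,\lambda+r])+C_0\lambda.
$$
The finitely many $\lambda<2$ only affect the constant. So $\sep$ holds.

STEP II: \emph{There is $C_*>0$ such that}
\begin{equation}\label{weak}
L(a,b)\leq\sigma((a/2,2b])+C_*,\qquad1\leq a\leq b,
\end{equation}
\emph{and $\deni$ holds in the Beurling case.} Let $\lambda\in E_1$ and $b\geq\lambda$. Put
$$
\alpha=\lambda/2,\qquad I=(\alpha,2b),\qquad\ell=2b-\alpha\in[3b/2,2b].
$$
Let $P$ be the affine function that agrees with $V$ at $\alpha$ and $2b$. For $x\in I$ we have
$$
P(x)-V(x)=\frac1\ell\int_I(\min\{x,t\}-\alpha)(2b-\max\{x,t\})\dd\sigma(t),
$$
and therefore
\begin{equation}\label{chord}
\int_{(x,b]}\frac{2b-t}{\ell}\dd\sigma(t)\leq\frac{P(x)-V(x)}{x-\alpha}\leq\int_I\frac{2b-t}{\ell}\dd\sigma(t).
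\end{equation}
The function
\begin{equation}\label{w}
w(z)=P(x)-\log|F_\lambda(z)|-\sum_{\kappa\in E\cap(\lambda,b]}g_I(z,\kappa)
\end{equation}
is superharmonic and bounded below in $I+i\R$. Let $\rho(b)=V(2b)-\log\sup_y|F_\lambda(2b+iy)|\geq0$. The Phragm\'en-Lindel\"of principle gives $w(z)\geq\rho(b)(x-\alpha)/\ell\geq0$. On the other hand, by \eqref{peak}, \eqref{chord} and Lemma \ref{green}$(c)$,
$$
w(\lambda)\leq C_0\lambda+\frac\alpha\ell\Big(\int_I(2b-t)\dd\sigma(t)-\sum_{\kappa\in E\cap(\lambda,b]}\frac2\kappa(2b-\kappa)\Big).
$$
The expression in parentheses equals
$$
2b\big(\sigma(I)-L(\lambda,b)\big)+2\,\#(E\cap(\lambda,b])-\int_It\dd\sigma(t).
$$
Cover $(\lambda,b]$ by the intervals $Q_i=[2^i\lambda,\min\{2^{i+1}\lambda,b\}]$ with $i\geq0$ and $2^i\lambda<b$. The $Q_i^*$ lie in $I$, no point belongs to three of them, and $|Q_i|\leq4t/3$ for $t\in Q_i^*$. Lemma \ref{count} with $\eta=1/6$ gives $2\,\#(E\cap(\lambda,b])\leq\int_It\dd\sigma(t)+Cb$. Altogether,
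\begin{equation}\label{wlambda}
\frac{\alpha\rho(b)}{\ell}\leq w(\lambda)\leq\frac{2b\alpha}{\ell}\big(\sigma(I)-L(\lambda,b)+C\big).
\end{equation}
If $(a,b]$ contains exponents, we take the smallest as $\lambda$. Then $L(a,b)\leq L(\lambda,b)+2$, and \eqref{weak} follows. In the Beurling case, fix $\lambda$ and let $b\to\infty$. Since $F_\lambda\in\Hb_{(M_p)}$, we have $\rho(b)/b\to\infty$, so \eqref{wlambda} yields $\deni$.

STEP III: \emph{On flat runs, equality in \eqref{weak} up to a constant forces $W_c$ to be bounded.} By \eqref{block} we can fix $C_1\geq C_*+1$ such that
\begin{equation}\label{C1}
2L_j\leq\sigma_j^*/36+C_1,\qquad j\geq0.
\end{equation}
Let $T=16C_1$ and suppose that $k,\ldots,l$ are flat. Then $\sigma_j\leq T$ for $k-1\leq j\leq l+1$, and $L_j\leq T$ for $k\leq j\leq l$. For $2^k\leq a\leq b\leq2^{l+1}$ put $\Sigma(a,b)=\sigma((a,b])-L(a,b)$. By \eqref{weak},
\begin{equation}\label{surplus}
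\Sigma(a,b)\geq-C_2,\qquad C_2=C_*+4T.
\end{equation}
We claim that there is $c>0$, independent of $k$ and $l$, such that
\begin{equation}\label{claim}
\Sigma(a,b)\leq1\quad\Longrightarrow\quad W_c(a,b)\leq C_3,\qquad C_3=2+10T.
\end{equation}
In the rest of this step, constants do not depend on $k,l,a,b$ or $c$.

Assume that $\Sigma(a,b)\leq1$. Let $\lambda$ be the smallest exponent in $(a,b]$ (if there is none, we are done) and let $w$ be given by \eqref{w}. By \eqref{wlambda},
\begin{equation}\label{wsmall}
w(\lambda)\leq C\alpha.
\end{equation}
For each $j$ such that $B_j$ meets $E\cap(\lambda,b]$, let $\kappa_j$ be the largest point of the intersection, and put $x_j=\kappa_j^{[c]}/2\leq2^j$. Then
$$
W_c(a,b)\leq2+2T\sum_jx_j2^{-j}.
$$
The indices with $x_j<\lambda$ contribute at most $4$ to this sum, because $2^{j+1}>\lambda$. Suppose that $W_c(a,b)>C_3$. As each term is at most $1$, there is a set $J$ of indices such that
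$$
\lambda\leq x_j\leq2^j<b\quad(j\in J),\qquad1<\sum_{j\in J}x_j2^{-j}\leq2.
$$

We first bound $w$ from below on the segments $\Gamma_j=\{x_j+iy\,|\,2^{j+1}\leq y\leq2^{j+2}\}$, $j\in J$. Let $z\in\Gamma_j$. Since $\int_It\dd\sigma(t)=O(b)$, \eqref{chord} and \eqref{surplus} give
$$
P(x_j)-V(x_j)\geq(x_j-\alpha)\big(\sigma((x_j,b])-C\big)\geq(x_j-\alpha)\big(L(x_j,b)-C\big).
$$
By Lemma \ref{green}$(a)$, $g_I(z,\kappa)\leq2(x_j-\alpha)\kappa/|z-\kappa|^2$. There are $O(2^j)$ exponents in $(\lambda,\kappa_j]$, and for each of them $\kappa/|z-\kappa|^2\leq2^{-j}$. The exponents in $(\kappa_j,b]$ exceed $2^{j+1}\geq2x_j$, so for them $2\kappa/|z-\kappa|^2\leq2/\kappa+12x_j/\kappa^2$. The sum of $\kappa^{-2}$ over these exponents is $O(2^{-j})$. Hence
$$
\sum_{\kappa\in E\cap(\lambda,b]}g_I(z,\kappa)\leq(x_j-\alpha)\big(L(\kappa_j,b)+C\big).
$$
As $\log|F_\lambda|\leq V$ and $L(x_j,\kappa_j)>c$, we obtain a constant $C_4$ such that
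\begin{equation}\label{wlarge}
w(z)\geq(c-C_4)(x-\alpha),\qquad z\in\bigcup_{j\in J}\Gamma_j.
\end{equation}

Now consider the Green potential
$$
U(z)=\sum_{j\in J}\int_{2^{j+1}}^{2^{j+2}}g_I(z,x_j+is)\dd s.
$$
It is continuous, harmonic in the strip off the segments, and tends to zero on the boundary of the strip and at infinity. We estimate it with Lemma \ref{green}$(a)$. For given $z$ there are at most three $j$ with $2^j<y<5\cdot2^j$, and each contributes at most $2\pi(x-\alpha)$. Any other $j$ contributes at most $4(x-\alpha)x_j2^{-j}$. Thus $U(z)\leq27(x-\alpha)$. If $c>C_4$, then \eqref{wlarge} and the minimum principle give
$$
27w\geq(c-C_4)U\quad\text{in }I+i\R.
$$
Finally, $\alpha\leq\ell/3$, $x_j/2\leq x_j-\alpha\leq2\ell/3$ and $2^{j+2}\leq3\ell$. So \eqref{strip} shows that $g_I(\lambda,\zeta)\geq\theta\alpha x_j4^{-j}$ for $\zeta\in\Gamma_j$, where $\theta>0$ is an absolute constant. Therefore $U(\lambda)\geq2\theta\alpha$. For large $c$ this contradicts \eqref{wsmall}, which proves \eqref{claim}.

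STEP IV: \emph{$\den$ holds.} Let $k,\ldots,l$ be flat, $a=2^k$ and $b=2^{l+1}$. Each exponent contributes at most $2$ to $W_c$. So we can cut $(a,b]$ into $N\geq0$ consecutive intervals on each of which $C_3<W_c\leq C_3+2$, followed by one (possibly empty) on which $W_c\leq C_3$. By \eqref{claim} and \eqref{surplus}, $\Sigma(a,b)\geq N-C_2$. Hence
$$
L(a,b)+\frac{W_c(a,b)}{C_3+2}\leq\sigma((a,b])+C_2+1.
$$
Take the convex combination of this inequality, with weight $1/(C_2+1)$, and of \eqref{weak}. With $\varepsilon=(C_2+1)^{-1}(C_3+2)^{-1}$ we get
$$
L(a,b)+\varepsilon W_c(a,b)\leq\sigma((a/2,2b])+C_1.
$$
Thus $y_j=L_j+\varepsilon W_c(2^j,2^{j+1})$ satisfies hypothesis $(1)$ of Lemma \ref{glue}. It satisfies $(2)$ by \eqref{C1}. The conclusion of that lemma implies $\den$.
\end{proof}

\section{Sweeping the exponents onto vertical lines}\label{sect-sweep}
We shall assign to each $\kappa\in E$ an open interval $I_\kappa\ni\kappa$. Once this is done, we write $g_\kappa=g_{I_\kappa}(\cdot,\kappa)$ and $k_\kappa=k_{I_\kappa,\kappa}$. We begin with a single dyadic block. The next lemma shows that it can be handled with a small fraction of $\sigma$ and a bounded amount of extra mass.

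\begin{lemma}\label{local}
Assume $\sep$. There are $A,C>0$ such that the following holds for every $j\geq0$. Let $\psi_j$ be the convex function that vanishes on $(-\infty,2^{j-1}]$ and satisfies
$$
\psi_j''=\Big(\frac{\sigma}{36}+A2^{-j}\dd x\Big)\Big|_{B_j^*}.
$$
Then there are intervals $I_\kappa\subset B_j^*$, $\kappa\in E\cap B_j$, and a continuous function $e_j$ supported in $B_j^*$ with $0\leq e_j\leq C2^j$, such that
\begin{itemize}
\item[$(a)$] $\psi_j+e_j-\sum_{\kappa\in E\cap B_j}k_\kappa$ is convex;
\item[$(b)$] $\sum_{\kappa\in E\cap B_j,\,\kappa\neq\lambda}g_\kappa(\lambda)\leq C2^j$ for all $\lambda\in E$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\eta=(432\cdot160)^{-1}$ and let $C_\eta$ be as in Lemma \ref{count}. Put $K=480C_\eta$ and $A=768K$. Fix $j$, and write $X=2^j$, $Y=KX$ and $\psi=\psi_j/3$. On $B_j^*$ we have $\psi''\geq256KX^{-1}\dd x$ and $\psi''\geq\sigma/108$.

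STEP I: \emph{The intervals.} Put $t_0=X$. As long as $t_i<2X$, choose $t_{i+1}\in(t_i,t_i+X)$ such that the affine function $P_i$ that agrees with $\psi$ at $t_i$ and $t_{i+1}$ satisfies $\max(P_i-\psi)=Y$. This is possible by continuity, since for $t_{i+1}=t_i+X$ the maximum would be at least $32Y$. The process stops because $\psi$ is Lipschitz. Define
$$
v_i=(P_i+Y-\psi)^+,\qquad J_i=\{v_i>0\}.
$$
Then $J_i$ is an open interval on which $v_i$ is concave, $v_i\leq2Y$, and $v_i\geq Y$ on $[t_i,t_{i+1}]$. The lower bound for $\psi''$ shows that $J_i\cap B_j^*$ has length at most $X/4$. Hence $J_i\subset(3X/4,9X/4)$. For $\kappa\in E\cap B_j\cap(t_i,t_{i+1}]$ we set $I_\kappa=J_i$, and we let $e_j=\sum_iv_i$.

No point lies in more than three of the $J_i$. Indeed, suppose that $t_{i+2}$ is defined. The affine function $P_{i+1}-P_i$ vanishes at $t_{i+1}$. It is at least $Y$ at a point of $(t_{i+1},t_{i+2})$ where $P_{i+1}-\psi=Y$, because $\psi\geq P_i$ there. Hence $\psi(t_{i+2})=P_{i+1}(t_{i+2})\geq P_i(t_{i+2})+Y$, that is, $t_{i+2}\notin J_i$. By symmetry, $t_{i-1}\notin J_i$ if $i\geq1$. So $J_i$ and $J_{i'}$ are disjoint when $|i-i'|\geq3$. In particular, $e_j\leq6Y$. Writing $J_i=(a_i,b_i)$, we also obtain
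\begin{equation}\label{kinks}
(\psi_j+e_j)''=3\psi''+\sum_iv_i''\geq\sum_i\big(v_i'(a_i+)\,\delta_{a_i}+|v_i'(b_i-)|\,\delta_{b_i}\big).
\end{equation}

STEP II: \emph{Counting.} Fix $i$ and drop it from the notation, so that $J=(a,b)$ and $v=v_i$. Let $\ell=b-a$ and let $d(\cdot)$ be the distance to $\partial J$. Concavity gives $|v'(x\pm)|\leq2Y/d(x)$ on $J$. Hence, for $x\in J$ and $d=d(x)$,
\begin{equation}\label{mass}
\sigma([x-d/2,x+d/2])\leq108\,\psi''([x-d/2,x+d/2])\leq864\,Y/d.
\end{equation}
By Lemma \ref{count}, the interval $[x-d/4,x+d/4]$ contains at most $432\eta Y+3C_\eta X=Y/80$ exponents. Four such intervals cover the set $\{x\in J\,|\,\delta\leq d(x)\leq2\delta\}$. Therefore
\begin{equation}\label{shell}
\#\{\kappa\in E\cap J\,|\,\delta\leq d(\kappa)\leq2\delta\}\leq Y/20,\qquad\delta>0.
\end{equation}

STEP III: \emph{Proof of $(a)$.} By \eqref{kinks} and symmetry, it suffices to show that
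\begin{equation}\label{flux}
\sum_{\kappa\in E\cap[t_i,t_{i+1}]}\frac{5(b-\kappa)}{\ell(\kappa-a)}\leq v'(a+).
\end{equation}
Let $\delta_0=Y/v'(a+)$. For $x\in[t_i,t_{i+1}]$ we have $Y\leq v(x)\leq v'(a+)(x-a)$, so $\delta_0\leq x-a\leq\ell$. If $\kappa$ lies in the left half of $J$, its term is at most $5/d(\kappa)$, and $d(\kappa)\geq\delta_0$. By \eqref{shell} with $\delta=2^n\delta_0$, $n\geq0$, these terms add up to at most $Y/(2\delta_0)$. If $\kappa$ lies in the right half, its term is at most $10d(\kappa)/\ell^2$. By \eqref{shell} with $\delta=2^{-n}\ell$, $n\geq2$, these terms add up to at most $Y/(2\ell)\leq Y/(2\delta_0)$. This proves \eqref{flux}.

STEP IV: \emph{Proof of $(b)$.} Since $\lambda$ lies in at most three of the $J_i$, it suffices to bound the sum of $g_J(\lambda,\kappa)$ over $\kappa\in E\cap J\setminus\{\lambda\}$ for $\lambda\in E\cap J$. Let $d=d(\lambda)$. If $|\kappa-\lambda|\leq d/4$, then Lemma \ref{green}$(b)$ gives
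$$
g_J(\lambda,\kappa)\leq\log\frac{9d}{4|\kappa-\lambda|}\leq4\log\frac{d}{2|\kappa-\lambda|}.
$$
The sum of these terms is $O(X)$, by $\sep$ with $r=d/2$ and \eqref{mass}. If $|\kappa-\lambda|>d/4$, then $|\kappa-\lambda|\geq\max\{d,d(\kappa)\}/5$. Lemma \ref{green}$(b)$ now gives $g_J(\lambda,\kappa)\leq10\min\{d/d(\kappa),d(\kappa)/d\}$. The sum of these terms is $O(X)$, by \eqref{shell} with $\delta=2^nd$, $n\in\Z$.
\end{proof}

\begin{proposition}\label{sweep}
Assume $\sep$ and $\den$. There are intervals $I_\kappa\subseteq(-1,\infty)$, $\kappa\in E$, and a non-decreasing convex function $\Psi$ on $[0,\infty)$ such that $\Phi=\sum_{\kappa\in E}k_\kappa$ is finite everywhere and
\begin{itemize}
\item[$(a)$] $\sum_{\kappa\in E\setminus\{\lambda\}}g_\kappa(\lambda)=O(1+\lambda)$ for $\lambda\in E$;
\item[$(b)$] $V(x)=\Phi(x)+\Psi(x)+O(1+x)$ for $x\geq0$;
\item[$(c)$] if $\deni$ holds, then $\Psi'(x)\to\infty$ as $x\to\infty$.
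\end{itemize}
\end{proposition}
\begin{proof}
Let $c$ and $\varepsilon\leq1$ be as in $\den$, and let $A$ be as in Lemma \ref{local}. Let $C_1$ be the larger of $4A$ and the constant $C$ in $\den$. Flat and steep refer to the threshold $T=16C_1$.

STEP I: \emph{The intervals.} For the finitely many $\kappa\leq1$ we take $I_\kappa=(-1,\infty)$. These contribute $O(1+x)$ to $\Phi$ and $O(1)$ to the sum in $(a)$. If $\kappa\in B_j$ and $j\geq0$ is not flat, we take $I_\kappa$ from Lemma \ref{local}. The remaining exponents form a set $\Ef$, and for $\kappa\in\Ef$ we put
$$
a_\kappa=\frac\varepsilon4\kappa^{[c]},\qquad I_\kappa=(a_\kappa,\infty),\qquad q_\kappa=\frac2{\kappa-a_\kappa}\leq\frac2\kappa\Big(1+\frac\varepsilon2\frac{\kappa^{[c]}}{\kappa}\Big).
$$
Thus $k_\kappa(x)=q_\kappa(x-a_\kappa)^+$. By \eqref{block}, $L_j=O(1)$ for flat $j$, so $\#(\Ef\cap[0,x])=O(x)$. Moreover,
\begin{equation}\label{overlap}
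\sum_{\kappa\in\Ef,\ a_\kappa\leq x<\kappa}\frac1\kappa=O(1),\qquad x>0.
\end{equation}
Indeed, the $\kappa\leq4x/\varepsilon$ in this sum lie in a bounded number of blocks. The others satisfy $\kappa^{[c]}\leq4x/\varepsilon<\kappa$, so \eqref{lag} applies. Integrating \eqref{overlap}, we get
\begin{equation}\label{shift}
\sum_{\kappa\in\Ef}k_\kappa(x)=\sum_{\kappa\in\Ef}q_\kappa(x-\kappa)^++O(x),\qquad x\geq0.
\end{equation}
In particular, $\Phi$ is finite.

STEP II: \emph{Proof of $(a)$.} A point $\lambda$ lies in at most three of the $B_j^*$, so the non-flat blocks contribute $O(\lambda)$ by Lemma \ref{local}$(b)$. Let $\kappa\in\Ef$. Then $g_\kappa(\lambda)=0$ unless $a_\kappa<\lambda$, and
$$
g_\kappa(\lambda)\leq\log\Big(1+\frac{2\lambda}{|\kappa-\lambda|}\Big).
$$
For $\kappa>2\lambda$ this is at most $4\lambda/\kappa$, so these $\kappa$ contribute $O(\lambda)$ by \eqref{overlap}. There are $O(\lambda)$ points $\kappa\leq2\lambda$ in $\Ef$, and those with $|\kappa-\lambda|\geq\lambda/8$ contribute at most $\log17$ each.

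Suppose finally that some $\kappa\in\Ef$ has $|\kappa-\lambda|<\lambda/8$. Then $(3\lambda/4,5\lambda/4]\subset(\kappa/2,2\kappa]$, so this interval has $\sigma$-measure at most $3T$. For all such $\kappa\neq\lambda$ we have $g_\kappa(\lambda)\leq5\log(\lambda/(4|\kappa-\lambda|))$. By $\sep$ with $r=\lambda/4$, they contribute $O(\lambda)$.

STEP III: \emph{Proof of $(b)$.} Set
$$
\widetilde\Phi(x)=\sum_{\kappa\in\Ef}q_\kappa(x-\kappa)^++\sum_{j\text{ not flat}}\psi_j(x),\qquad
\Psi_0=\sum_{j\text{ not flat}}\Big(\psi_j+e_j-\sum_{\kappa\in E\cap B_j}k_\kappa\Big).
$$
The summands of $\Psi_0$ are convex and vanish on $(-\infty,2^{j-1}]$, so $\Psi_0$ is convex and non-decreasing. By \eqref{shift} and the bound $\sum_je_j(x)=O(x)$,
\begin{equation}\label{first}
\widetilde\Phi=\Phi+\Psi_0+O(1+x).
\end{equation}

We now study the signed measure $\tau=\sigma-\widetilde\Phi''$ on $(0,\infty)$. Write $\widetilde\Phi''=\sum_{j\geq0}\nu_j$, where $\nu_j=\sum_{\kappa\in E\cap B_j}q_\kappa\delta_\kappa$ for flat $j$ and $\nu_j=\psi_j''$ otherwise. Let $y_j$ be the total mass of $\nu_j$. These numbers satisfy hypothesis $(1)$ of Lemma \ref{glue} by $\den$. They satisfy $(2)$ because $y_j=\sigma_j^*/36+7A/2$ for non-flat $j$.

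Let $0\leq k\leq l$ and $B=B_k\cup\cdots\cup B_l$. By Lemma \ref{glue},
$$
\sum_{k<j<l}\nu_j(B)\leq\sigma(B)-\frac12\st(k,l)+C_1;
$$
this is trivial if the sum is empty. The only other measures that charge $B$ are those with $j\in\{k-1,k,l,l+1\}$, and for each of them $\nu_j(B)\leq\st(k,l)/36+C$. Hence
\begin{equation}\label{tau}
\tau(B_k\cup\cdots\cup B_l)\geq\frac13\st(k,l)-C.
\end{equation}
Since $\sum_j(\sigma/36)|_{B_j^*}\leq\sigma$, the negative part of $\tau$ has uniformly bounded mass on $(0,1]$ and on the blocks $B_j$. Together with \eqref{tau}, this gives $\tau((a,b])\geq-C$ for all $0\leq a<b$. The non-negative, non-decreasing function
$$
f(x)=\sup_{0\leq t\leq x}\tau((0,t])
$$
therefore satisfies $f(x)=\tau((0,x])+O(1)=V'(x)-\widetilde\Phi'(x)+O(1)$. In view of \eqref{first}, $(b)$ holds with $\Psi(x)=\Psi_0(x)+\int_0^xf(t)\dd t$.

STEP IV: \emph{Proof of $(c)$.} It suffices to show that $f$ is unbounded. If there are infinitely many steep indices, this follows from \eqref{tau}. Otherwise all large $j$ are flat, and $\sigma((b,2b])=O(1)$. For $b$ a power of two, $\den$ then gives
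$$
\tau((0,b])\geq\log m(2b)-L(1,b)-\frac\varepsilon2W_c(1,b)-C\geq\frac12\big(\log m(2b)-L(1,b)\big)-C.
$$
The right-hand side tends to infinity by $\deni$.
\end{proof}

\section{The moment problem in $\Sb_\ast(0,\infty)$}\label{sect-main}
We first turn Proposition \ref{sweep} into a system biorthogonal to the powers $t^\lambda$.

\begin{proposition}\label{biorth}
Assume $\sep$ and $\den$, and let $\Psi$ be as in Proposition \ref{sweep}. There are constants $K,K_0,K_1,\ldots>0$ and functions $f_{\lambda,s}\in\Sb(0,\infty)$, $\lambda\in E$, $s\geq0$, with the following properties. They are supported in $[1,\infty)$, they satisfy $\mu_\kappa(f_{\lambda,s})=\delta_{\kappa,\lambda}$ for $\kappa\in E$, and for all $n,p\in\N$
\begin{equation}\label{biorth-1}
\sup_{t>0}t^p|f_{\lambda,s}^{(n)}(t)|\leq K_n\frac{M_p}{M_\lambda}\exp\big(K(p+\lambda)+\Psi(\lambda)+s(p-\lambda)-\Psi(p)\big).
\end{equation}
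In particular, if $s=\Psi'(\lambda)+\beta\geq0$, then
\begin{equation}\label{biorth-2}
\sup_{t>0}t^p|f_{\lambda,s}^{(n)}(t)|\leq K_n\frac{M_p}{M_\lambda}\exp\big(K(p+\lambda)+\beta(p-\lambda)\big).
\end{equation}
\end{proposition}
\begin{proof}
Fix $\lambda\in E$ and put $u=\Phi-\sum_{\kappa\neq\lambda}g_\kappa$. By Lemma \ref{green}$(d)$, $\Phi$ minus any finite sum of distinct $g_\kappa$ is subharmonic. By Proposition \ref{sweep}$(a)$, $u(\lambda)\geq\Phi(\lambda)-C(1+\lambda)$. Hence $u$ is subharmonic, as a decreasing limit. Let $F$ be given by Theorem \ref{OT} with $z_0=\lambda$. Near $\kappa\in E\setminus\{\lambda\}$ we have $u(z)\leq\log|z-\kappa|+O(1)$, so integrability forces $F(\kappa)=0$. Since $u\leq\Phi$ and $\Phi$ is non-decreasing, the mean value inequality on unit discs gives
$$
|F(z)|\leq(1+|z|)^2\exp\big(\Phi(x+1)-\Phi(\lambda)+C(1+\lambda)\big),\qquad z\in\C.
$$

Fix a smooth $\chi\geq0$ supported in $[1,2]$ with $\int\chi=1$. Then $\mu_\lambda(\chi)\geq1$. Integration by parts in the variable $\log t$ shows that $\mu_z(\chi)(1+|z|)^n2^{-x^+}$ is bounded on $\C$ for each $n$. Define
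$$
f_\lambda(t)=\frac1{2\pi i\,\mu_\lambda(\chi)}\int_{x-i\infty}^{x+i\infty}F(z)\mu_z(\chi)t^{-z-1}\dd z,\qquad t>0.
$$
This is a smooth function that does not depend on $x$. As $\Phi$ vanishes on $(-\infty,-1]$, letting $x\to-\infty$ shows that $f_\lambda=0$ on $(0,1)$. We extend it by zero to $\R$. By Mellin inversion, $\mu_z(f_\lambda)=F(z)\mu_z(\chi)/\mu_\lambda(\chi)$, which gives biorthogonality. Differentiating $n$ times and taking $x=p$, we find that
$$
\sup_{t\geq1}t^p|f_\lambda^{(n)}(t)|\leq K_n2^p\exp\big(\Phi(p+1)-\Phi(\lambda)+C(1+\lambda)\big).
$$
By Proposition \ref{sweep}$(b)$, $(\operatorname{dc})$ and the monotonicity of $\Psi$,
$$
\Phi(p+1)-\Phi(\lambda)\leq V(p)-V(\lambda)+\Psi(\lambda)-\Psi(p)+C(1+p+\lambda).
$$
So the dilates $f_{\lambda,s}(t)=e^{-s(\lambda+1)}f_\lambda(e^{-s}t)$ satisfy \eqref{biorth-1}, after enlarging $K_n$. The convexity of $\Psi$ gives \eqref{biorth-2}.
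\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\varphi\in\Sb_\ast(0,\infty)$, then $z\mapsto\mu_z(\varphi)$ belongs to $\Hb_\ast$ by \eqref{moment-bound}. So if $\Mb_E$ is surjective, then $E$ is interpolating for $\Hb_\ast$, and the conditions are necessary by Proposition \ref{necessity}. We now show that they are sufficient.

$(a)$ Let $|a_\lambda|\leq Ce^{B\lambda}M_\lambda$ with $B\geq0$. Put $\beta=B+K+1$ and $\varphi_\lambda=f_{\lambda,\Psi'(\lambda)+\beta}$. By \eqref{biorth-2},
$$
\|a_\lambda\varphi_\lambda\|_{n,h}\leq CK_ne^{-\lambda},\qquad h=e^{-K-\beta}.
$$
In view of \eqref{summable}, $\varphi=\sum_\lambda a_\lambda\varphi_\lambda$ converges in $\Sb_{\{M_p\}}(0,\infty)$ and solves \eqref{problem}.

$(b)$ Let $(a_\lambda)\in\Lambda_{(M_p)}(E)$. Then $|a_\lambda|\leq CM_\lambda e^{-2\rho_\lambda\lambda}$ for some $\rho_\lambda\geq0$ with $\rho_\lambda\to\infty$. Put $\beta_\lambda=\min\{\rho_\lambda,\Psi'(\lambda)\}$ and $\varphi_\lambda=f_{\lambda,\Psi'(\lambda)-\beta_\lambda}$. By Proposition \ref{sweep}$(c)$, $\beta_\lambda\to\infty$, and each $\varphi_\lambda$ lies in $\Sb_{(M_p)}(0,\infty)$ by \eqref{biorth-1}. By \eqref{biorth-2},
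$$
\sup_{t>0}t^p|a_\lambda\varphi_\lambda^{(n)}(t)|\leq CK_nM_p\exp\big((K-\beta_\lambda)p+(K-\rho_\lambda)\lambda\big).
$$
So, for any $h>0$, we have $\|a_\lambda\varphi_\lambda\|_{n,h}\leq CK_ne^{-\lambda}$ for all but finitely many $\lambda$. Hence $\sum_\lambda a_\lambda\varphi_\lambda$ converges in $\Sb_{(M_p)}(0,\infty)$ and solves \eqref{problem}.
\end{proof}

The next lemma removes $W_c$ from the criterion for weights of positive index.

\begin{lemma}\label{density}
If $D_M(E)<1$, then $\den$ and $\deni$ hold. If $(M_p)_{p\in\N}$ has positive index, then $\den$ implies that $D_M(E)<1$.
\end{lemma}
\begin{proof}
The first statement is clear, since $W_c\leq L$ and $m(x)\to\infty$. Assume $\den$, and let $\delta$ be as in the definition of positive index. Let $1\leq a<b$ be powers of two and put $s=\log(m(2b)/m(a/2))$. Give each $\lambda\in E\cap(a,b]$ the weight $2/\lambda$. By \eqref{lag}, the exponents with $\lambda^{[c]}\leq a$ have total weight at most $c$. For the others, integrating \eqref{lag} against $\dd x/x$ over $(a,b)$ gives
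$$
\sum\frac2\lambda\log\frac{\lambda}{\lambda^{[c]}}\leq c\log\frac ba\leq\frac{c}{\delta}s+C.
$$
Let $R=e^{2c/\delta}$. Then the exponents with $\lambda/\lambda^{[c]}>R$ have total weight at most $s/2+C$. Hence $W_c(a,b)\geq(L(a,b)-s/2-C)/R$. Inserting this in $\den$, we get
$$
(1+\varepsilon/R)L(a,b)\leq(1+\varepsilon/(2R))s+C.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-index}]
By Theorem \ref{main} and Lemma \ref{density}, $(i)$, $(ii)$ and $(iii)$ are equivalent, and $(iv)$ trivially implies $(iii)$.

Assume $(i)$ and choose $\theta\in(0,1)$ with $D_M(E)<1-\theta$. Then $\sep$ and $\den$ also hold for the weight sequence $(M_p^{1-\theta})_{p\in\N}$. Let $\Psi$ and $f_{\lambda,s}$ belong to this sequence. Given numbers $s_\lambda\geq0$, put
$$
\varphi_\lambda=f_{\lambda,\Psi'(\lambda)+\theta s_\lambda},\qquad\Delta_\lambda(p)=V(p)-V(\lambda)-s_\lambda(p-\lambda).
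$$
By \eqref{biorth-2},
\begin{equation}\label{inverse}
\sup_{t>0}t^p|\varphi_\lambda^{(n)}(t)|\leq K_n\frac{M_p}{M_\lambda}\exp\big(K(p+\lambda)-\theta\Delta_\lambda(p)\big).
\end{equation}
Our candidate for a right inverse is $R:(a_\lambda)\mapsto\sum_\lambda a_\lambda\varphi_\lambda$.

$(a)$ Take $s_\lambda=V'(\lambda)$, so that $\Delta_\lambda\geq0$. Let $A>0$. Since the index is positive, there is $N\geq2$ such that
$$
\Delta_\lambda(p)\geq\frac p2\log\frac{m(p/2)}{m(\lambda)}\geq Ap,\qquad p\geq N(1+\lambda).
$$
Thus $\Delta_\lambda(p)\geq Ap-AN(1+\lambda)$ for all $p$ and $\lambda$. By \eqref{inverse}, for all $n$ and $h$ there is $B$ such that $\|\varphi_\lambda\|_{n,h}\leq e^{B(1+\lambda)}/M_\lambda$. By \eqref{summable}, $R$ is continuous in the Beurling case. This proves $(iv)$.

$(b)$ With $s_\lambda=\log r_\lambda$, condition \eqref{beta} reads
\begin{equation}\label{beta-log}
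\forall A>0\ \exists B>0\ \forall\lambda\in E,\ p\in\N:\ \Delta_\lambda(p)\geq A\lambda-B(1+p).
\end{equation}
Suppose that this holds. Taking $p=0$ shows that $s_\lambda\geq0$ for all but finitely many $\lambda$, and we may replace the other $s_\lambda$ by $0$. By \eqref{inverse}, for each $A$ there is $h>0$ such that $\sup_\lambda e^{A\lambda}M_\lambda\|\varphi_\lambda\|_{n,h}<\infty$ for all $n$. By \eqref{summable}, $R$ is continuous in the Roumieu case.

Conversely, suppose that a continuous linear right inverse exists in the Roumieu case. Then $(i)$ holds by part $(a)$. Let $\phi_\lambda$ be the image of the unit vector at $\lambda$. The function $G_\lambda(x)=\log\int_0^\infty t^x|\phi_\lambda(t)|\dd t$ is convex on $\R$, and $G_\lambda(\lambda)\geq0$. Put $s_\lambda=G_\lambda'(\lambda)$ and let $A>0$. By Grothendieck's factorization theorem \cite[Thm.\ 24.33]{M-V}, there is $h>0$ with $\sup_\lambda e^{A\lambda}M_\lambda\|\phi_\lambda\|_{0,h}<\infty$. Hence \eqref{moment-bound} gives $B>0$ such that
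$$
s_\lambda(p-\lambda)\leq G_\lambda(p)\leq V(p)-V(\lambda)-A\lambda+B(1+p).
$$
This is \eqref{beta-log}.
\end{proof}

\begin{remark}
The solutions can be taken in any non-quasianalytic smoothness class. Let $(A_q)_{q\in\N}$ be a weight sequence satisfying $(\operatorname{lc})$ and $\sum A_{q-1}/A_q<\infty$. Choose $\chi\geq0$ of Beurling class $(A_q)$, supported in $[1,2]$, with $\int\chi=1$. If $\varphi\in\Sb(0,\infty)$ is supported in $[1,\infty)$, as all our solutions are, then $\widetilde\varphi(t)=\int\chi(t/u)\varphi(u)\dd u/u$ satisfies
$$
\mu_\lambda(\widetilde\varphi)=\mu_\lambda(\chi)\mu_\lambda(\varphi),\qquad t^p|\widetilde\varphi^{(q)}(t)|\leq2^p\|\chi^{(q)}\|_\infty\sup_uu^p|\varphi(u)|.
$$
Since $1\leq\mu_\lambda(\chi)\leq2^\lambda$, Theorems \ref{main} and \ref{main-index} remain true for the spaces $\Sb^{(A_p)}_{(M_p)}(0,\infty)$ and $\Sb^{\{A_p\}}_{\{M_p\}}(0,\infty)$ of \cite{D}.
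\end{remark}

\section{Examples and the lacunary Borel problem}\label{sect-app}
We call $E$ \emph{separated} if the distances between its points are bounded below. In that case the sum in $\sep$ is $O(r)$, so $\sep$ holds.

\begin{example}
$(i)$ Let $E$ be separated with $L(a,b)=r\log(b/a)+O(1)$ for some $r>0$. Then $\den$ forces positive index. By Lemma \ref{density}, $\den$ holds if and only if $m_p/p^{r'}$ is almost increasing for some $r'>r$, and this is equivalent to $(\gamma_r)$ \cite{Index}. For $E=\N$ we have $r=2$.

\noindent$(ii)$ Let $M_p=p!^\alpha$, $\alpha>0$, and let $E$ be any exponent set. In both cases, $\Mb_E$ is surjective if and only if
$$
\sum_{\kappa\in E\setminus\{\lambda\}}\log^+\frac{\lambda}{2|\kappa-\lambda|}=O(\lambda)\quad\text{and}\quad\sum_{\lambda\in E\cap(a,b]}\frac1\lambda\leq d\log\frac ba+O(1)
$$
for some $d<\alpha/2$. The second condition says that the logarithmic block density of $E$ (cf.\ \cite{M-R}) is less than $\alpha/2$.

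\noindent$(iii)$ Let $M_p=q^{p^2}$, $q>1$, and $E=\{n^\theta\,|\,n\in\N\}$ with $0<\theta<1$. The left-hand side of $\sep$ is $O(r\lambda^{1/\theta-1})$. It has exactly this order for $r\geq1$ and large $\lambda$, while the right-hand side then has order $\lambda+r^2$. So $\sep$ holds if and only if $\theta\geq2/3$, and then $D_M(E)=0$. In both cases, $\Mb_E$ is therefore surjective exactly when $\theta\geq2/3$.

\noindent$(iv)$ Let $E$ be the set of primes and $m_p=\log^\alpha(p+2)$, $\alpha>0$. By Mertens' theorem,
$$
L(a,b)=2\log\frac{\log(b+2)}{\log(a+2)}+O(1).
$$
For large $c$ we thus have $\lambda^{[c]}\leq\lambda^{1/2}$, and $W_c$ is bounded. So $\den$ holds if and only if $\alpha\geq2$, and $\deni$ if and only if $\alpha>2$.

\noindent$(v)$ The next family shows what the term $W_c$ decides. Let $E=\{n(\log\log n)^\beta\,|\,n\geq16\}$, $\beta>0$, and take the critical weight $m_p=e^{L(1,p)}$. Then $\den$ means that $\sum\lambda^{[c]}/\lambda^2$ converges for some $c$. Here $\log(\lambda/\lambda^{[c]})\sim\frac c2(\log\log\lambda)^\beta$. So $\Mb_E$ is surjective in the Roumieu case if and only if $\beta\geq1$.
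\end{example}

We end with the Borel problem. Let $\mathcal E_b^\ast(\R)$ be the space of all $f\in C^\infty(\R)$ for which $\sup_ph^p\|f^{(p)}\|_\infty/M_p$ is finite for all $h>0$ (Beurling case) or for some $h>0$ (Roumieu case). The class may be quasianalytic.

\begin{theorem}\label{borel}
Let $E\subseteq\N$, and let $E^0$ and $E^1$ be the sets of its even and odd elements. The mapping
$$
\mathcal B_E:\mathcal E_b^\ast(\R)\to\Lambda_\ast(E):f\mapsto(f^{(n)}(0))_{n\in E}
$$
is surjective if and only if both $E^0$ and $E^1$ satisfy $\den$ and, in the Beurling case, $\deni$. If $(M_p)_{p\in\N}$ has positive index, this amounts in both cases to $\max\{D_M(E^0),D_M(E^1)\}<1$.
\end{theorem}
\begin{proof}
The last statement follows from Lemma \ref{density}. Suppose that the conditions hold. As $E^0$ and $E^1$ are separated, $\Mb_{E^0}$ and $\Mb_{E^1}$ are surjective by Theorem \ref{main}. For $\varphi_0,\varphi_1\in\Sb_\ast(0,\infty)$, the function
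$$
f(x)=\int_0^\infty\big(\varphi_0(t)\cos xt+\varphi_1(t)\sin xt\big)\dd t
$$
belongs to $\mathcal E_b^\ast(\R)$ by \eqref{moment-bound}. Moreover, $f^{(n)}(0)=(-1)^{\lfloor n/2\rfloor}\mu_n(\varphi_\nu)$ for $n\equiv\nu\pmod2$. Hence $\mathcal B_E$ is surjective.

For the converse, fix $\nu\in\{0,1\}$ and $f\in\mathcal E_b^\ast(\R)$. We construct a holomorphic function that interpolates the derivatives of $f$ of parity $\nu$. Choose a smooth $\chi$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. For $k\in\Z$ put
$$
u_{k,z}(\xi)=(\operatorname{sgn}\xi)^\nu|\xi|^z\big(\chi(2^{-k}\xi)-\chi(2^{1-k}\xi)\big),\qquad F_k(z)=(u_{k,z}(D)f)(0),
$$
where $u(D)$ is the Fourier multiplier with symbol $u$ and $D=-i\,{\rm d}/{\rm d}x$. Each $F_k$ is entire. The norm of $u(D)$ on $L^\infty$ is at most the $L^1$-norm of its kernel. The latter is unchanged when $u$ is dilated, and it is at most $C(\|u\|_2+\|u'\|_2)$. Applying this to $\xi^{-p}u_{k,z}(\xi)$, we get
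$$
|F_k(z)|\leq C\,2^{k(x-p)}2^{|x-p|}(1+|z-p|)\,\|f^{(p)}\|_\infty,\qquad p\in\N.
$$
We take $p=0$ for $k<0$ and $p=\lfloor x\rfloor+2$ for $k\geq0$. It follows that $F=\sum_kF_k$ is holomorphic for $x>1/2$, with
$$
|F(z)|\leq C(1+|z|)\big(\|f\|_\infty+\|f^{(\lfloor x\rfloor+2)}\|_\infty\big).
$$
By $(\operatorname{dc})$, $F(z)/(1+z)$ belongs to $\Hb_\ast$.

Let $n\geq1$ with $n\equiv\nu\pmod2$. Then
$$
\sum_{|k|\leq N}u_{k,n}(\xi)=\xi^n\chi(2^{-N}\xi)-\xi^n\chi(2^{N+1}\xi).
$$
The operators $\chi(2^{-N}D)$ form an approximate identity, and the second multiplier has norm $O(2^{-Nn})$. Hence $F(n)=(-i)^nf^{(n)}(0)$. Multiplication by $(-i)^n/(1+n)$ is a bijection of $\Lambda_\ast(E^\nu)$. So, if $\mathcal B_E$ is surjective, then $E^\nu$ is interpolating for $\Hb_\ast$, and Proposition \ref{necessity} completes the proof.
\end{proof}

For $E=\N$, both $E^0$ and $E^1$ have $L(a,b)=\log(b/a)+O(1)$, and we obtain Petzsche's condition $(\gamma_1)$. Now let $m_p/p$ be almost increasing, let $q\geq2$, and take $E=\{n\in\N\,|\,n\not\equiv0,1\pmod{2q}\}$. Then $D_M(E^\nu)\leq1-1/q$ for $\nu=0,1$. In every such class, quasianalytic or not, one can therefore prescribe all but an arbitrarily small proportion of the derivatives at a point.

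\end{document}
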